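\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\LL}{{\mathcal L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Gaussians and critical Schr\"odinger flows]{An elementary proof of the
representation formula for scaling critical electromagnetic Schr\"odinger flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the representation formula of Fanelli, Felli, Fontelos and Primo, under
their original assumptions, by checking it on a complete family of Gaussian
solutions. The proof uses no property of Bessel functions beyond their defining
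series, and no spectral asymptotics. We also give short proofs of the resulting
time decay for the 2D Aharonov--Bohm and the 3D inverse square potentials.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $N\geq2$ and write $x=r\theta$, with $r=|x|$ and $\theta\in\SN$. We study the
Schr\"odinger equation
\begin{equation}\label{prob}
iu_t=\LL u,\qquad
\LL=\Big(-i\nabla+\frac{\A(\theta)}{r}\Big)^{2}+\frac{a(\theta)}{r^2},
\end{equation}
whose coefficients satisfy
\begin{equation}\label{coeff}
a\in L^\infty(\SN,\R),\qquad \A\in C^1(\SN,\R^N),\qquad \A(\theta)\cdot\theta\equiv0.
\end{equation}
These potentials scale like the Laplacian, which puts them beyond the reach of the
usual perturbative proofs of time decay. Fanelli, Felli, Fontelos and Primo
\cite{FFFP} overcame this obstacle with an explicit formula for the flow, which is
their main theorem. Our purpose is to give a simpler proof of it.

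In \cite{FFFP}, a pseudoconformal transformation turns \eqref{prob} into a singular
harmonic oscillator. Its eigenfunctions are found from Kummer's equation, and the
resulting Laguerre series is summed by two applications of Weber's second
exponential integral. The shortest alternative that we know relies on the
functional calculus on cones of Cheeger and Taylor \cite{CT}. It is carried out for
\eqref{prob} by Jia and Zhang \cite[Section 2]{JZ}; see also Ford \cite{F} for flat
cones, and Garofalo and Staffilani \cite[Section 2]{GS} for the half-line. That
route rests on four results:
\begin{itemize}
\item the Plancherel and inversion theorems for the Hankel transform;
\item the diagonalization of the radial Friedrichs extensions by this transform;
\item Weber's second exponential integral, continued to imaginary time;
\item Weyl's law and bounds on the angular eigenfunctions, to sum the series.
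\end{itemize}
The proof below needs none of them. We write down some Gaussian solutions of
\eqref{prob}, verify the formula on them by Euler's integral for $\Gamma$, and
conclude by the Weierstrass approximation theorem. The series is summed by one
application of the mean value inequality for subharmonic functions.

Both devices are classical in other settings. Testing on Gaussians is how Bochner's
relations are derived from Hecke's identity \cite[Chapter IV, \S3]{SW}, and
Takeuchi \cite{Tak} treats Hankel inversion in a similar way. In the parabolic case
it amounts to finding a transition density from its Laplace transform, see
\cite[Chapter XI, \S1]{RY} and \cite{CL}. The mean value argument is the standard
estimate of a Bergman kernel on the diagonal, as used for instance by Li
\cite{Li}. Our contribution is to apply the two directly to the flow of
\eqref{prob}, where they give the whole theorem.

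We now fix the notation. Since $\A$ is tangent to the sphere,
\begin{equation}\label{polar}
\LL=-\partial_r^2-\frac{N-1}{r}\,\partial_r+\frac{L}{r^2},\qquad
L=(-i\nabla_{\SN}+\A)^2+a .
\end{equation}
The operator $L$ has compact resolvent. Let $\mu_1\leq\mu_2\leq\cdots\to+\infty$ be
its eigenvalues and $\{\psi_k\}_{k\geq1}$ a corresponding orthonormal basis of
$L^2(\SN)$. We assume that
\begin{equation}\label{hardy}
\mu_1>-\Big(\frac{N-2}{2}\Big)^{2}.
\end{equation}
Then $\LL$ is nonnegative on $C_c^\infty(\R^N\setminus\{0\})$, by Hardy's inequality
in the variable $r$, and we keep the symbol $\LL$ for its Friedrichs extension. Set
\[
\beta_k=\sqrt{\Big(\frac{N-2}{2}\Big)^2+\mu_k}>0,\qquad
\alpha_k=\frac{N-2}{2}-\beta_k .
\]
Complex powers are always principal. For $x,y\neq0$ we define
$K=\sum_{k\geq1}K_k$, where
\begin{gather}
K_k(x,y)=i^{-\beta_k}\,\frac{J_{\beta_k}(|x||y|)}{(|x||y|)^{\frac{N-2}{2}}}\,
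\psi_k\big(\tfrac{x}{|x|}\big)\overline{\psi_k\big(\tfrac{y}{|y|}\big)},
\label{kernel}\\
J_\nu(\rho)=\sum_{m=0}^\infty
\frac{(-1)^m(\rho/2)^{2m+\nu}}{m!\,\Gamma(m+\nu+1)}.\label{bessel}
\end{gather}

\begin{Lemma}\label{l:kernel}
Assume \eqref{coeff} and \eqref{hardy}. There is $C=C(N,\|a\|_{L^\infty})$ such
that, for all $k_0\geq1$ and $x,y\neq0$,
\[
\sum_{k\geq k_0}|K_k(x,y)|\leq
C\Big(1+\frac1{|x||y|}\Big)^{\alpha_{k_0}}e^{3|x||y|}.
\]
\end{Lemma}

Since $\alpha_{k}\to-\infty$, the tails of the series tend to zero uniformly on
bounded sets. Thus Lemma \ref{l:kernel} is a quantitative form of
\cite[Lemma 1.2]{FFFP}. The main result is the following, which is
\cite[Theorem 1.3]{FFFP}.

\begin{Theorem}[Representation formula]\label{Main}
Assume \eqref{coeff} and \eqref{hardy}. Let $u_0\in L^2(\R^N)$ and let
$u(\cdot,t)=e^{-it\LL}u_0$ be the corresponding solution of \eqref{prob}. For every
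$t>0$,
\begin{equation}\label{representation}
u(x,t)=\frac{e^{\frac{i|x|^2}{4t}}}{i(2t)^{N/2}}\lim_{R\to\infty}\int_{B_R}
K\Big(\frac{x}{\sqrt{2t}},\frac{y}{\sqrt{2t}}\Big)
e^{\frac{i|y|^2}{4t}}u_0(y)\,dy .
\end{equation}
The integrals over $B_R=\{|y|<R\}$ converge absolutely for every $x\neq0$, and the
limit exists in $L^2(\R^N)$.
\end{Theorem}

\begin{remark}\label{r:sense}
The flow of \eqref{prob} is written $e^{it\LL}$ in \cite{FFFP}, and the limit is
obtained there in the same $L^2$ sense. Passing to a subsequence of radii, one sees
that \eqref{representation} also holds at almost every $x$ where the limit exists
pointwise. Negative times follow by complex conjugation, which changes $\A$ into
$-\A$.
\end{remark}

Two decay estimates are deduced from \eqref{representation} in \cite{FFFP}. We
include short proofs of both. In the statements, $f\in L^2$, $t\neq0$,
$2\leq p\leq\infty$ and $\frac1p+\frac1{p'}=1$.

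\subsection{Application 1: a thin solenoid in the plane}

\begin{Theorem}[Aharonov--Bohm field, \cite{FFFP}]\label{t:AB}
Let $N=2$, $a\equiv0$ and $\A(\theta)=\alpha(-\theta_2,\theta_1)$, with
$\alpha\in\R$. Then
\[
\|e^{-it\LL}f\|_{L^p}\leq C(\alpha)\,|t|^{-2(\frac12-\frac1p)}\|f\|_{L^{p'}}.
\]
\end{Theorem}

Our proof is a variant of the known splitting of the kernel into a geometric and a
diffractive part, see \cite{F,GYZZ}. We claim no novelty for it.

\subsection{Application 2: inverse square potentials in $\R^3$}

\begin{Theorem}[Inverse square potential, \cite{FFFP}]\label{t:inverse}
Let $N=3$, $\A\equiv0$, and let $a>-\frac14$ be constant, so that
$\alpha_1=\frac12-\sqrt{\frac14+a}$.
\begin{itemize}
\item[i)] If $a\geq0$, then
$\|e^{-it\LL}f\|_{L^p}\leq C(a)\,|t|^{-3(\frac12-\frac1p)}\|f\|_{L^{p'}}$.
\item[ii)] If $a<0$ and $\omega(x)=1+|x|^{-\alpha_1}$, then
\[
\big\|\omega^{\frac2p-1}e^{-it\LL}f\big\|_{L^p}\leq C(a)\,
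\frac{(1+|t|^{\alpha_1})^{1-\frac2p}}{|t|^{3(\frac12-\frac1p)}}\,
\big\|\omega^{1-\frac2p}f\big\|_{L^{p'}}.
\]
\end{itemize}
\end{Theorem}

Following \cite{FFFP}, we compare $K$ with a plane wave. The difference is estimated
there through singular contour integrals. Taira \cite{Tai} later treated all
dimensions $N\geq3$ by stationary phase. We observe that for $N=3$ the difference
can be estimated termwise, by Plancherel's theorem in the \emph{order} of the Bessel
function.

Section \ref{s:setting} records the two standard facts that we need about $L$ and
$\LL$. The Gaussian solutions are introduced in Section \ref{s:gauss}, and Section
\ref{s:main} completes the proofs of Lemma \ref{l:kernel} and Theorem \ref{Main}.
The applications are proved in Section \ref{s:appl}.

\section{Functional setting}\label{s:setting}

The operator $L$ is $-\Delta_{\SN}$ plus lower order terms with bounded
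coefficients. By elliptic regularity, each $\psi_k$ belongs to $W^{2,p}(\SN)$ for
all $p<\infty$, hence to $C^1(\SN)$. We need no information on how these norms depend
on $k$. The computations with second derivatives below are therefore valid almost
everywhere, and in the sense of distributions, on $\R^N\setminus\{0\}$.

The Friedrichs extension is the restriction to the form domain of the adjoint of
$\LL|_{C_c^\infty(\R^N\setminus\{0\})}$. Consequently, for
$v\in H^2_{\rm loc}(\R^N\setminus\{0\})$, with derivatives taken away from the
origin,
\begin{equation}\label{domain}
v,\ \frac{v}{|x|},\ \nabla v,\ \LL v\in L^2(\R^N)
\quad\Longrightarrow\quad v\in D(\LL).
\end{equation}
Indeed, the form norm is at most
$C(\|v\|_{L^2}+\|v/|x|\|_{L^2}+\|\nabla v\|_{L^2})$. To approximate $v$ in the latter
norm by test functions, multiply it by cutoffs
$\chi_j\in C_c^\infty(\R^N\setminus\{0\},[0,1])$ with $\chi_j=1$ on $\{1/j<|x|<j\}$
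and $|\nabla\chi_j|\leq C/|x|$, and then mollify.

\section{Gaussian solutions}\label{s:gauss}

For integers $n,k\geq1$, let
\[
h_k(x)=r^{-\alpha_k}\psi_k(\theta),\qquad g_{n,k}(x)=e^{-nr^2}h_k(x).
\]
In the free case the $h_k$ are homogeneous harmonic polynomials.

\begin{Lemma}\label{l:evolution}
For every $t\in\R$,
\begin{equation}\label{gauss}
e^{-it\LL}g_{n,k}=(1+4int)^{-\beta_k-1}\exp\Big(-\frac{nr^2}{1+4int}\Big)h_k .
\end{equation}
\end{Lemma}

\begin{proof}
Call the right-hand side $v$ and put $\zeta=n/(1+4int)$, so that
$\operatorname{Re}\zeta>0$ and $\zeta_t=-4i\zeta^2$. Since
$\alpha_k(\alpha_k-N+2)=\mu_k$, formula \eqref{polar} gives
\[
\LL\big(f(r)h_k\big)=-\Big(f''+\frac{2\beta_k+1}{r}f'\Big)h_k .
\]
Hence $\LL v$ and $iv_t$ are both equal to $4\zeta(\beta_k+1-\zeta r^2)v$. Near the
origin, $|v|/r+|\nabla v|=O(r^{\beta_k-N/2})$, which is square integrable because
$\beta_k>0$. So $v(t)\in D(\LL)$ by \eqref{domain}. As $v\in C^1(\R;L^2)$, the
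function $e^{it\LL}v(t)$ has zero derivative, and therefore equals $v(0)=g_{n,k}$.
\end{proof}

\begin{Lemma}\label{l:dense}
The linear span of the $g_{n,k}$ is dense in $X=L^2(\R^N,e^{|x|^2}dx)$.
\end{Lemma}

\begin{proof}
Let $f\in X$ be orthogonal in $X$ to every $g_{n,k}$, and set
$f_k(r)=\int_{\SN}f(r\theta)\overline{\psi_k(\theta)}\,dS$. The function
$r^{\beta_k+N/2}f_k$ is integrable on $(0,\infty)$ by the Cauchy--Schwarz inequality,
and
\[
\int_0^\infty r^{\beta_k+N/2}f_k(r)\,e^{-(n-1)r^2}dr=0,\qquad n=1,2,\dots
\]
In the variable $e^{-r^2}\in(0,1)$, this says that an integrable function is
orthogonal to all polynomials. By Weierstrass' theorem $f_k=0$ for every $k$, so
$f=0$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{s:main}

We begin with the bound on the kernel.

\begin{proof}[Proof of Lemma \ref{l:kernel}]
We first show that
\begin{equation}\label{angular}
\sum_{k\geq1}4^{-\beta_k}|\psi_k(\theta)|^2\leq C\qquad\text{for all }\theta\in\SN.
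\end{equation}
Let $M=\|a\|_{L^\infty}$ and $\gamma_k=\sqrt{\beta_k^2+M}-\frac{N-2}2$. Then
$\gamma_k(\gamma_k+N-2)=\mu_k+M\geq0$ and $0\leq\gamma_k\leq\beta_k+\sqrt M$. By
\eqref{polar}, any finite sum $w=\sum_{k\leq j}c_kr^{\gamma_k}\psi_k$ solves
$\LL w+Mr^{-2}w=0$ in $\R^N\setminus\{0\}$. Therefore, in that set,
\[
\tfrac12\Delta|w|^2=\Big|\nabla w+i\frac{\A}{r}w\Big|^2+\frac{a+M}{r^2}|w|^2\geq0 .
\]
Fix $\theta\in\SN$. The open unit ball centered at $\theta$ lies in
$B_2\setminus\{0\}$, so the mean value inequality and the orthonormality of the
$\psi_k$ give
\[
\Big|\sum_{k\leq j}c_k\psi_k(\theta)\Big|^2\leq\frac1{|B_1|}\int_{B_2}|w|^2dx
=\frac{1}{|B_1|}\sum_{k\leq j}\frac{2^{2\gamma_k+N}}{2\gamma_k+N}|c_k|^2
\leq C\sum_{k\leq j}4^{\beta_k}|c_k|^2 .
\]
Choosing $c_k=4^{-\beta_k}\overline{\psi_k(\theta)}$ and letting $j\to\infty$, we get
\eqref{angular}.

Next, for $\nu\geq0$ and $\lambda>0$ we have
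$\Gamma(m+\nu+1)\geq\int_\lambda^\infty s^{m+\nu}e^{-s}ds\geq\lambda^{m+\nu}e^{-\lambda}$.
For $\rho>0$ and $\lambda=2+2\rho$, this yields
\begin{equation}\label{Jbound}
\begin{split}
|J_\nu(\rho)|\leq\sum_{m=0}^\infty\frac{(\rho/2)^{2m+\nu}}{m!\,\Gamma(m+\nu+1)}
&\leq\Big(\frac{\rho}{2\lambda}\Big)^{\nu}e^{\lambda+\frac{\rho^2}{4\lambda}}\\
&\leq4^{-\nu}\Big(1+\frac1\rho\Big)^{-\nu}e^{2+3\rho}.
\end{split}
\end{equation}
Thus, with $\rho=|x||y|$,
\[
|K_k(x,y)|\leq\Big(1+\frac1\rho\Big)^{\alpha_k}e^{2+3\rho}\,4^{-\beta_k}
\big|\psi_k\big(\tfrac{x}{|x|}\big)\big|\,\big|\psi_k\big(\tfrac{y}{|y|}\big)\big|.
\]
Since $\alpha_k\leq\alpha_{k_0}$ for $k\geq k_0$, the lemma follows from
\eqref{angular} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $t>0$ and put $q=1/(4it)$. By \eqref{kernel} and \eqref{bessel}, the full kernel
in \eqref{representation} is
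\begin{equation}\label{S}
\begin{split}
S(x,y)&:=\frac{e^{\frac{i(|x|^2+|y|^2)}{4t}}}{i(2t)^{N/2}}
K\Big(\frac{x}{\sqrt{2t}},\frac{y}{\sqrt{2t}}\Big)\\
&=2e^{-q(|x|^2+|y|^2)}\sum_{k\geq1}\sum_{m\geq0}
\frac{q^{2m+\beta_k+1}(|x||y|)^{2m}}{m!\,\Gamma(m+\beta_k+1)}\,
h_k(x)\overline{h_k(y)} .
\end{split}
\end{equation}
Fix $x\neq0$. Lemma \ref{l:kernel} and $\alpha_1\leq\frac{N-2}2$ show that
$\int|S(x,y)|^2e^{-|y|^2}dy<\infty$. Hence
\[
Tf(x)=\int_{\R^N}S(x,y)f(y)\,dy
\]
converges absolutely for $f\in X$, and $f\mapsto Tf(x)$ is a continuous linear
functional on $X$.

We compute $Tg_{n,k}(x)$ by integrating \eqref{S} term by term. This is allowed by
Lemma \ref{l:kernel} for the outer sum, and by \eqref{Jbound} for the inner one. By
orthogonality only the index $k$ contributes, and Euler's integral gives
\[
2\int_{\R^N}|y|^{2m}|h_k(y)|^2e^{-(n+q)|y|^2}dy
=\int_0^\infty s^{m+\beta_k}e^{-(n+q)s}ds
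=\frac{\Gamma(m+\beta_k+1)}{(n+q)^{m+\beta_k+1}} .
\]
The Gamma factors cancel, and an exponential series remains:
\begin{align*}
Tg_{n,k}(x)&=\Big(\frac{q}{n+q}\Big)^{\beta_k+1}e^{-q|x|^2}h_k(x)
\sum_{m\geq0}\frac1{m!}\Big(\frac{q^2|x|^2}{n+q}\Big)^{m}\\
&=\Big(\frac{q}{n+q}\Big)^{\beta_k+1}\exp\Big(-\frac{nq|x|^2}{n+q}\Big)h_k(x).
\end{align*}
The principal powers combine as written because $q$ and $n+q$ have arguments in
$[-\frac\pi2,0)$. Since $q/(n+q)=(1+4int)^{-1}$, comparison with \eqref{gauss} shows
that $Tg_{n,k}=e^{-it\LL}g_{n,k}$.

Now let $f\in X$. By Lemma \ref{l:dense} there are finite linear combinations $f^{(j)}$
of the $g_{n,k}$ which converge to $f$ in $X$. The functions
$Tf^{(j)}=e^{-it\LL}f^{(j)}$ converge to $Tf$ at every $x\neq0$, and to $e^{-it\LL}f$
in $L^2$. Hence $Tf=e^{-it\LL}f$ almost everywhere. Finally, if $u_0\in L^2$, then
$\mathbf 1_{B_R}u_0\in X$, and
\[
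T(\mathbf 1_{B_R}u_0)=e^{-it\LL}(\mathbf 1_{B_R}u_0)\longrightarrow e^{-it\LL}u_0
\quad\text{in }L^2(\R^N)
\]
as $R\to\infty$. This is \eqref{representation}.
\end{proof}

\begin{remark}
The theorem remains true when equality holds in \eqref{hardy}. The strict inequality
$\beta_k>0$ served only to place $v$ in the form domain in Lemma
\ref{l:evolution}. If $\beta_k=0$, the functions
$r^\varepsilon e^{-\zeta r^2}h_k$, $0<\varepsilon<1$, are in the form domain by Section
\ref{s:setting}. The quadratic form takes on them the values
$\int_0^\infty|(r^\varepsilon e^{-\zeta r^2})'|^2\,r\,dr$, which stay bounded as
$\varepsilon\to0$. By weak compactness, their $L^2$ limit $e^{-\zeta r^2}h_k$ is in
the form domain too.
\end{remark}

\section{Proof of Theorems \ref{t:AB} and \ref{t:inverse}}\label{s:appl}

By Remark \ref{r:sense} we may take $t>0$. If $K$ is bounded, then
\eqref{representation} gives
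$\|e^{-it\LL}f\|_{L^\infty}\leq Ct^{-N/2}\|f\|_{L^1}$, and interpolation with the
conservation of the $L^2$ norm gives the other exponents. So Theorems \ref{t:AB} and
\ref{t:inverse}~i) reduce to the boundedness of $K$.

Put $\rho=|x||y|$ and $\Phi(\nu)=i^{-\nu}J_\nu(\rho)=I_\nu(-i\rho)$. All constants in
this section are independent of $\rho$. Schl\"afli's formula
\cite[\S6.22, (4)]{W} states that, for $\nu>0$,
\begin{equation}\label{schlafli}
\Phi(\nu)=F(\nu)-\frac{\sin\pi\nu}{\pi}D(\nu),
\end{equation}
where
\[
F(\nu)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-i\rho\cos s-i\nu s}ds,\qquad
D(\nu)=\int_0^\infty e^{i\rho\cosh s-\nu s}ds .
\]
The function $F$ is even on $\R$, and
\begin{equation}\label{Dbound}
|D^{(m)}(\nu)|\leq m!\,\nu^{-m-1},\qquad m=0,1,2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:AB}]
Conjugating $\LL$ by $(x_1+ix_2)/|x|$ shifts $\alpha$ by $1$, and $\alpha=0$ is the
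free case. So we may assume $0<\alpha<1$. The eigenvalues of $L$ are then
$(j+\alpha)^2>0$, $j\in\Z$, and
\[
2\pi K(x,y)=\sum_{j\in\Z}\Phi(|j+\alpha|)e^{ij\varphi},\qquad\varphi=\arg x-\arg y .
\]
By continuity it suffices to consider $|\varphi|<\pi$. We insert \eqref{schlafli} and
take symmetric partial sums.

The numbers $F(|j+\alpha|)=F(j+\alpha)$ are the Fourier coefficients of
$e^{-i\rho\cos s-i\alpha s}$ on $(-\pi,\pi)$. This function is smooth near $\varphi$, so
the contribution of $F$ converges to a number of modulus one.

For the contribution of $D$, note that
$\sin\pi|j+\alpha|=(-1)^j\operatorname{sgn}(j+\alpha)\sin\pi\alpha$. By
\eqref{Dbound}, $|D(\alpha)|\leq1/\alpha$ and $D(|j+\alpha|)=D(|j|)+O(j^{-2})$ for
$j\neq0$. After pairing $j$ with $-j$, it remains to bound
\[
\sum_{j\geq1}(-1)^jD(j)\sin j\varphi
=-\frac12\int_0^\infty e^{i\rho\cosh s}\frac{\sin\varphi}{\cosh s+\cos\varphi}\,ds .
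\]
Here we summed a geometric series under the integral; its partial sums are at most
$C_\varphi e^{-s}$ in modulus. The last fraction has constant sign, and
$2\arctan(\tan\frac\varphi2\tanh\frac s2)$ is a primitive of it. So the right-hand side
has modulus at most $|\varphi|/2\leq\pi/2$, and $K$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inverse}]
We claim that
\begin{equation}\label{K3}
|K(x,y)|\leq C\Big(1+\frac1\rho\Big)^{\alpha_1}.
\end{equation}
For $\rho\leq1$ this follows from Lemma \ref{l:kernel}, so let $\rho\geq1$. Set
$b_\ell=\sqrt{(\ell+1/2)^2+a}$. The addition theorem for spherical harmonics gives
\[
K(x,y)=\frac1{4\pi\sqrt\rho}\sum_{\ell\geq0}(2\ell+1)\Phi(b_\ell)
P_\ell\Big(\frac{x\cdot y}{\rho}\Big),
\]
where the Legendre polynomials satisfy $|P_\ell|\leq1$ on $[-1,1]$. For $a=0$ the
right-hand side is the classical expansion of
$i^{-1/2}(2\pi)^{-3/2}e^{-ix\cdot y}$, see \cite[\S11.5]{W}. It is therefore enough to
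prove that
\begin{equation}\label{dsum}
\sum_{\ell\geq0}d_\ell\leq C\sqrt\rho,\qquad\text{where }
d_\ell=(2\ell+1)\big|\Phi(b_\ell)-\Phi(\ell+\tfrac12)\big| .
\end{equation}

Let $\nu_\ell=\min\{b_\ell,\ell+\frac12\}\geq\nu_0>0$. Since
$(2\ell+1)|b_\ell-\ell-\frac12|\leq2|a|$, we have
\[
d_\ell\leq2|a|\max_{E_\ell}|\Phi'|,\qquad E_\ell=[\nu_\ell,\nu_\ell+1+2|a|].
\]
The intervals $E_\ell$ have equal length, and they have bounded overlap because
$\ell\leq\nu_\ell\leq\ell+\frac12$. The embedding
$H^1(E_\ell)\subset L^\infty(E_\ell)$ then gives
\[
\sum_{\ell\geq0}d_\ell^2\leq C\int_{\nu_0}^\infty\big(|\Phi'|^2+|\Phi''|^2\big)d\nu\leq C.
\]
The last step follows from \eqref{schlafli}, \eqref{Dbound} and Plancherel's theorem,
by which $\int_\R|F^{(m)}|^2d\nu=\frac1{2\pi}\int_{-\pi}^\pi s^{2m}ds$. The
Cauchy--Schwarz inequality now yields $\sum_{\ell\leq3\rho}d_\ell\leq C\sqrt\rho$. For
$\ell>3\rho$, estimate \eqref{Jbound} gives $d_\ell\leq2e^2(2\ell+1)(e/4)^\ell$, which
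is summable. This proves \eqref{dsum}, and hence \eqref{K3}.

If $a\geq0$, then $\alpha_1\leq0$, so $K$ is bounded and i) follows. If $a<0$, then
\eqref{K3} shows that the kernel \eqref{S} satisfies
\[
|S(x,y)|\leq Ct^{-3/2}(1+t^{\alpha_1})\,\omega(x)\,\omega(y).
\]
Hence $g\mapsto\omega^{-1}e^{-it\LL}(\omega g)$ is bounded from $L^1(\omega^2dx)$ to
$L^\infty$, with norm at most $Ct^{-3/2}(1+t^{\alpha_1})$. It is also an isometry of
$L^2(\omega^2dx)$. The Riesz--Thorin theorem, applied with $g=f/\omega$, gives ii).
\end{proof}

\end{document}
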